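# Driven Diffusion-Annihilation at Arbitrary Reaction Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core particles on the integers hop with rates $(1\pm\eta)/2$, and neighbouring pairs annihilate with rate $\lambda$. For $\lambda=1$, equal-time correlations evolving from a random initial state are known to be independent of the drive $\eta$. We determine how much of this remains true for every $\lambda>0$. The moments of the particle number in an interval of length $\sqrt t$ depend on $\eta$ only at order $t^{-1+\varepsilon}$. We find the exact late-time amplitudes of all local correlations, and show that the three-point amplitude depends on $\eta$ unless $\lambda=1$. We also prove that the density is
$$\frac1{\sqrt{4\pi t}}+\frac{a}{\pi t}+\frac{17\sqrt3-28}{16}\,\frac{a^2\ln t}{(\pi t)^{3/2}}+O(t^{-3/2}),\qquad a=\frac{1-\lambda}{\lambda},$$
for every drive and every positive initial density.

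## 1 Introduction

Pair annihilation on a line is a basic example of a reaction governed by fluctuations. Its exact solutions [2, 3] require the reaction rate to be tied to the hopping rate. Under that condition much is known, including the decay $t^{-m(m+1)/4}$ of $m$-point correlations [4] and their Pfaffian structure on the line [5, 6] and on the ring [7].

We consider particles $A$ and vacancies $\emptyset$ on $\mathbb Z$, with moves
$$A\emptyset\to\emptyset A\ \text{ at rate }\tfrac{1+\eta}2,\qquad \emptyset A\to A\emptyset\ \text{ at rate }\tfrac{1-\eta}2,\qquad AA\to\emptyset\emptyset\ \text{ at rate }\lambda .$$
The solvable case is $\lambda=1$. For that rate Schütz [1] showed, on a ring, that the distribution of the particle number does not depend on $\eta$. He showed the same for all local correlations when the initial state is random. He left other values of $\lambda$ as an open problem.

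Renormalization arguments [8] predict that $\lambda$ does not affect the leading decay, and the simulations of a variant of the model in [9] show no effect of the drive. Starting from a full lattice, Bares and Mobilia [10] obtained the density $(4\pi t)^{-1/2}+a/(\pi t)$ from a Wick factorization. Park, Park and Kim [11] showed that this factorization fails for $\lambda\ne1$. Their simulations, at $\eta=0$, supported the density formula but contradicted the accompanying pair correlation. They conjectured instead that
$$\langle n_0n_r\rangle\simeq(\pi r+ca)/(4\pi t)^{3/2},\tag{1.1}$$
and estimated $c=3.4\pm0.2$.

Here we treat all $\lambda>0$ and all $\eta$ rigorously. We prove the formula of [10] and find the next term, a logarithm that involves the correlations neglected there. We prove (1.1) with $c=\pi$ and extend it to any number of points. We also find the order at which the independence result of [1] breaks down.

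Sec. 2 rewrites the master equation as a hierarchy and gives the basic estimates. Sec. 3 solves the hierarchy at late times, with error bounds. The three main results are stated and proved in Sec. 4 and discussed in Sec. 5. An appendix evaluates one integral.

## 2 The master equation as a hierarchy of antisymmetric correlations

### 2.1 Definitions

Fix $\lambda>0$, $|\eta|\le1$ and $0<\rho_0\le1$. At time $0$ the sites are occupied independently with probability $\rho_0$. Put
$$p=\tfrac{1+\eta}2,\qquad q=\tfrac{1-\eta}2,\qquad\gamma=1-\lambda,\qquad a=\gamma/\lambda .$$

We use the standard domain-wall description [12]. Spins $\sigma_x=\pm1$ are defined from the occupation numbers by $\sigma_x=(1-2n_x)\sigma_{x-1}$, the initial overall sign being chosen by a fair coin. Every move flips one spin, and $\sigma_x$ flips at rate $c_x=pn_x+qn_{x+1}-\gamma n_xn_{x+1}$. Let
$$e_x=\tfrac12(\sigma_x-\sigma_{x-1})=\sigma_xn_x,\qquad w_x=\sigma_xn_xn_{x+1},\qquad Df(x)=pf(x-1)+qf(x+1)-f(x).$$
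The Markov generator $\mathcal L$ satisfies
$$\mathcal L\sigma_x=D\sigma_x+2\gamma w_x,\qquad \mathcal Ln_x=Dn_x-(\lambda+\eta)n_{x-1}n_x-(\lambda-\eta)n_xn_{x+1}.\tag{2.1}$$

Write $\ell=\ell_t=\sqrt{1+t}$. Constants may depend on the parameters, the number of points and the exponents $\varepsilon,N$, but not on sites or times. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le C\ell^\varepsilon B$ for every $\varepsilon>0$. A quantity is *negligible* if it is $O(t^{-N})$ for every $N$, uniformly in the sites.

Functions on $\Omega_m=\{x\in\mathbb Z^m:x_1<\dots<x_m\}$ are extended antisymmetrically to $\mathbb Z^m$. The operator $T_i$ increases $x_i$ by one, $\nabla_i=1-T_i^{-1}$, and $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

Let $V_t(x)$ be the product of the numbers $\min(1,|x_i-x_j|/\ell_t)$ over $i<j$. Let $V_t^J(x)$ be the product of the $J$ smallest of them, or of all if there are fewer than $J$. We use the norms
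$$\|f\|_{J}=\|f\|_{J,t}=\ell_t^m\sup_{\Omega_m}|f|/V_t^J .$$

### 2.2 Equations of motion

For $x\in\Omega_m$ define
$$\psi_m(x,t)=(-1)^{\lfloor m/2\rfloor}\langle e_{x_1}\cdots e_{x_m}\rangle_t .$$
A flip of $\sigma_x$ changes $e_x$ by $-\sigma_x$ and $e_{x+1}$ by $\sigma_x$, and $\sigma_xc_x=pe_x-qe_{x+1}-\gamma w_x$. If both factors occur, this flip destroys their product $-n_xn_{x+1}$ at rate $\lambda$. Hence
$$\partial_t\psi_m=L\psi_m+\gamma\sum_i\nabla_ij_i,\qquad L=L_0+\gamma\,\#\{i:x_{i+1}=x_i+1\}.\tag{2.2}$$
Here $L_0=\sum_iD_i$ acts on antisymmetric functions. The current $j_i$ is $\psi_m$ with $e_{x_i}$ replaced by $w_{x_i}$. It is set to zero if two arguments coincide or if $x_i+1$ is an argument. The operator $L$ evolves the law of an $m$-particle exclusion process killed at rate $\lambda$ per adjacent pair.

For an ordered set $Y$, put $e_Y=\prod_{y\in Y}e_y$ and $\tilde\sigma_z=(-1)^{\#\{y\in Y:\,y\le z\}}\sigma_z$. For $z_1<\dots<z_j$ and $n=j+|Y|$,
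$$\psi_n(z,Y)=(-1)^{\lfloor n/2\rfloor}\Big\langle e_Y\prod_l\tfrac12(\tilde\sigma_{z_l}-\tilde\sigma_{z_l-1})\Big\rangle .\tag{2.3}$$
Both sides vanish if some $z_l\in Y$. Thus sums of $\psi$ over its arguments telescope.

### 2.3 Free-fermion representation of $L$

We use the Bethe ansatz in the operator form familiar from [13]. For antisymmetric $\phi$, let $U\phi$ be the restriction to $\Omega_m$ of
$$f=\prod_{i<j}B_{ij}\,\phi,\qquad B_{ij}=(p+qT_iT_j-\gamma T_i)/\lambda .$$
The function $(p+qT_iT_{i+1}-\gamma T_{i+1})f$ is antisymmetric in $x_i,x_{i+1}$, so it vanishes at $x_i=x_{i+1}$. This is exactly the condition for $\sum_iD_if$ to equal $L(f|_{\Omega_m})$ on $\Omega_m$. Therefore
$$LU=UL_0 .\tag{2.4}$$

**Lemma 1.** *Let $P_u=e^{uL}$, and set $P_u(x,y)=0$ for $y\notin\Omega_m$. Given $N$, $u\ge0$ and $x\in\Omega_m$, there is a smooth antisymmetric $f$ on $\mathbb R^m$ such that, for $y_1\le\dots\le y_m$ (integers in the second bound),*
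$$|\partial^\beta f(y)|\le C_\beta\ell_u^{-|\beta|}H(y),\qquad |P_u(x,y)-f(y)|\le C\ell_u^{-1}H(y),$$
*where*
$$H(y)=\ell_u^{-m}V_u(x)\big(1+|x-y-\eta u\mathbf 1|/\ell_u\big)^{-N}.$$
*Moreover, if $g$ changes sign under $T=T_1\cdots T_m$, then $|P_ug|\le C\ell_u^{-N}\sup|g|$.*

*Proof.* Transposing $L$ or $L_0$ exchanges $p$ and $q$. Let $U'$ be $U$ with this exchange, and put $\Pi=UU'^{\,\mathsf T}$. By (2.4), $\Pi$ commutes with $L$, and $\Pi P_u=Ue^{uL_0}U'^{\,\mathsf T}$.

Work in the space of square-summable functions on $\Omega_m$, and let $\mathcal E(g)=-(g,Lg)$. The symmetric part of $L$ is the symmetric exclusion generator with killing rate $\lambda$ per adjacent pair. So $\mathcal E(g)\ge c\sum_i\|\nabla_ig\|^2$, with the gradients taken on $\mathbb Z^m$ and $c>0$.

The operator $\Pi$ has finite range and bounded entries, and its row sums are $1$ away from the walls $x_i=x_{i+1}$. Near a wall, each value of $g$ is a sum of boundedly many gradients. Hence $\|(1-\Pi)g\|^2\le C\mathcal E(g)$.

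Now $\partial_u\|P_ug\|^2=-2\mathcal E(P_ug)$, and $\|(1-\Pi)P_ug\|$ is nonincreasing in $u$. This gives $\|(1-\Pi)P_u\|\le C/\ell_u$. Splitting the time into $n$ parts gives
$$\|(1-\Pi)^nP_u\|\le C_n\ell_u^{-n}.$$
The same argument applies with $T$ in place of $\Pi$. For $|x-y|\ge C\ell_u^2$, the entries of these operators decay exponentially in $|x-y|$, by Poisson tail bounds. The last assertion follows, since there $g=2^{-n}(1-T)^ng$.

As $1-(1-\Pi)^n$ is divisible by $\Pi$, there is a bounded finite-range operator $A$ with
$$P_u=Ae^{uL_0}U'^{\,\mathsf T}+(1-\Pi)^nP_u .$$
For large $n$ the last term is $O(\ell_u^{-1}H)$, because $V_u(x)\ge\ell_u^{-m^2}$.

The kernel of $e^{uL_0}$ is $\det[p_u(x_i-y_j)]$, where $p_u$ is the one-particle kernel [14]. Inserting a smooth partition of unity in its Fourier integral extends $p_u$ to $\mathbb R$, with
$$|p_u^{(k)}(z)|\le C\ell_u^{-1-k}(1+|z-\eta u|/\ell_u)^{-N}.$$
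Take $f(y)=(Ae^{uL_0})(x,y)$. Divided differences within clusters of the $x_i$ at scale $\ell_u$ supply the factor $V_u(x)$, which proves the first bound. The coefficients of $\prod B_{ij}$ sum to $1$, so $U'f-f=O(\ell_u^{-1}H)$. This proves the second. ∎

### 2.4 Loss of memory of the initial state

**Lemma 2.** *Uniformly over initial configurations and distinct sites, $\langle n_{x_1}\cdots n_{x_m}\rangle_t\prec\ell^{-m}$.*

*Proof.* Let $t$ be large, $\ell=\ell_t$, and $g_i(y,s)=\operatorname{sech}[(y-x_i+\eta(t-s))/\ell]$. Define the bounded variables
$$M_i=\ell^{-1}\sum_yg_i\sigma_y,\qquad Z_i=\ell^{-1}\sum_yg_in_y,\qquad R_i=\ell^{-1}\sum_yg_in_yn_{y+1}.$$
By (2.1),
$$|(\partial_s+\mathcal L)M_i|\le C\ell^{-2}+2|\gamma|R_i,\qquad(\partial_s+\mathcal L)Z_i\le C\ell^{-2}-\lambda R_i .$$
Also $\mathcal LM_i^2-2M_i\mathcal LM_i=4\ell^{-2}\sum_yg_i^2c_y$, and $c_{y-1}+c_y\ge\min(1,\lambda)n_y$. For a large constant $A$ it follows that
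$$(\partial_s+\mathcal L)\sum_i(M_i^2-AZ_i)\ge\ell^{-2}(cX-C),\qquad X=\sum_{i,y}g_i^2n_y .$$
So $\mathbb E\int X\,ds\le Ct$ over any subinterval of $[0,t]$, conditionally on the past.

Put $\Lambda=(\ln t)^2$. In each interval of length $2Ct/\Lambda$, the variable $X$ is at some time at most $\Lambda$, with conditional probability at least $1/2$. Thus $\tau=\inf\{s:X\le\Lambda\}$ exceeds $t/2$ with negligible probability.

Let $\xi$ be a free walk, choose $\nu>0$ with $e^\nu-1\le\lambda$, and put $h_i(y,s)=\mathbb Ee^{-\nu|y+\xi_{t-s}-x_i|}$. Then
$$\sum_{y_1,\dots,y_m\ \text{distinct}}\ \prod_ih_i(y_i,s)\,n_{y_i}$$
is a bounded supermartingale. Indeed, under free motion each term would have zero drift. Consider an adjacent pair containing a particle of that term. Its blocked jumps change the drift by at most $e^\nu-1$ times the term, while its annihilation removes the term at rate $\lambda$.

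At time $t$ the supermartingale is at least $\prod n_{x_i}$. For $s\le t/2$, the usual random-walk bound gives $h_i\le Cg_i^2/\ell$. Stopping at $\min(\tau,t/2)$ gives the bound $(C\Lambda/\ell)^m$ plus a negligible term. ∎

**Lemma 3.** *Let $F_1,F_2$ be local spin functions bounded by $1$, whose supports are separated by a gap $b\ge\ell_t^{1+\varepsilon}$. For any deterministic initial spins, their covariance at time $t$ is $O(b^{-N})$. If $\rho_0<1$ and both are odd under the global spin flip, then $\langle F_1F_2\rangle_t=O(b^{-N})$.*

*Proof.* Run two copies with the same Poisson clocks, one clock for each move on each bond. Suppose their initial spins agree at all $x\ge0$. We claim that, except with probability $O(R^{-N})$, they agree at all $x\ge\eta u+R$ for all $u\le R^{2-\varepsilon}$.

Let $X$ be the least site such that the spins agree on $[X,\infty)$. Exactly one copy has a particle at $X$. Call a time *free* if this particle has no neighbour in its own copy.

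The position $X$ increases only by unit steps, at a bounded rate. At free times it increases at rate $p$ and decreases at rate at least $q$. Hence the increments of $X-\eta u$ are bounded above by those of a martingale with unit jumps and bounded jump rate, plus $C$ times the non-free time.

Except with probability $O(R^{-N})$, the martingale stays within $R/16$. So $X-\eta u\le R/2$ up to time $\sqrt R$. It remains to show that the later non-free time with $0\le X-\eta u\le R$ is $o(R)$.

In either copy put $g=\operatorname{sech}[(y-\eta u)/R]$ and $Z=\sum_y gn_y$. By Lemma 2 and Markov's inequality for high moments, $Z\le R^{4/5}$ at time $\sqrt R$, except with probability $O(R^{-N})$. For large $R$,
$$\exp\Big(Z+\frac\lambda4\int\sum_ygn_yn_{y+1}\,du-\frac{Cu}R\Big)$$
is a supermartingale. To see this, note that free hopping contributes $O(1/R)$ to the logarithmic drift. Each adjacent pair contributes $O(g/R)$ by blocking and at most $-\lambda g/2$ by annihilation.

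The integral from time $\sqrt R$ onwards is therefore $O(R^{4/5}+R^{1-\varepsilon})$, with the required probability. Its sum over the two copies bounds a fixed multiple of the non-free time in question. This proves the claim, and its mirror image follows by reflection.

Let $F_1$ depend on sites $\le0$ and $F_2$ on sites $\ge b$, and put $f_i(\sigma,u)=\mathbb E_\sigma F_i(\sigma(u))$. Write $\delta_yf$ for the change of $f$ when $\sigma_y$ is flipped. The covariance equals
$$\int_0^t\mathbb E\sum_y\big[c_y\,\delta_yf_1\,\delta_yf_2\big](\sigma(t-u),u)\,du .$$
By the claim, for each $y$ one of the two differences is $O((b+|y+\eta u|)^{-N})$. This proves the first assertion.

The claim also shows that, in the odd case, $f_1(\cdot,t)$ and $f_2(\cdot,t)$ are within $O(b^{-N})$ of odd functions of the spins on two half-lines a distance $b/3$ apart. The initial spins form a symmetric Markov chain, under which the product of such functions has mean $O(|1-2\rho_0|^{b/4})$. ∎

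## 3 Dynamics of the system at late times

### 3.1 Closing the hierarchy

**Lemma 4.** *Let $1\le s\le t/2$ and $J\ge1$. Suppose $\partial_rf=Lf+E_0+\sum_i\nabla_iE_i$ for $r\in[s,t]$, where on weakly ordered points*
$$\ell_r|E_0|+\sum_i|E_i|\le\xi\,\ell_r^{-m-2}V_r^{J-1}.$$
*Then*
$$\|P_{t-s}f(s)\|_{J,t}\le C(t/s)^{m/2}\|f(s)\|_{0,s},\qquad \|f(t)-P_{t-s}f(s)\|_{J,t}\prec(t/s)^Ct^{-1/2}\xi .$$

*Proof.* The first bound follows from $\sum_yH(y)\le CV_u(x)$ in Lemma 1. For the second, use Duhamel's formula and sum by parts. Lemma 1 bounds the $y$-gradient of $P_u$ by $C\ell_u^{-1}H$. For $u\le t$,
$$V_u(x)V_t^{J-1}(y)\le C\frac{\ell_t}{\ell_u}V_t^J(x)\big(1+|x-y-\eta u\mathbf 1|/\ell_u\big)^J .$$
To check this, take the $J$ closest pairs of $x$. For $J-1$ of them use
$$\min\Big(1,\frac d{\ell_u}\Big)\min\Big(1,\frac{d+w\ell_u}{\ell_t}\Big)\le(1+w)\min\Big(1,\frac d{\ell_t}\Big),$$
and for the last use $\min(1,d/\ell_u)\le(\ell_t/\ell_u)\min(1,d/\ell_t)$. The remaining time integral is $\ell_t^{-1}\int_0^t\ell_u^{-2}du\prec t^{-1/2}$. ∎

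The full lattice needs one more estimate. Let $\langle\cdot\rangle^+$ refer to the initial spins $\sigma_x=(-1)^x$.

**Lemma 5.** *For a spin monomial $F$ of fixed odd degree, $\langle F\rangle_t^+$ is negligible.*

*Proof.* For odd $m$, define $\psi_m$ using $\langle\cdot\rangle^+$, and put $\omega_m=\|\psi_m\|_1$. Equation (2.2) still holds. Since $T\psi_m=-\psi_m$, Lemma 1 shows that $P_{t/2}\psi_m(t/2)$ is negligible. Also $|\langle\sigma_z\rangle^+|=|\psi_1|$.

We have $j_i=\pm\langle\tilde\sigma_{x_i}e_Y\rangle^+$ with $Y=x\cup\{x_i+1\}$. Using (2.3), move the spin a distance $O(\ell^{1+\varepsilon})$ to a point at least $\ell^{1+\varepsilon}$ from $Y$. Each step costs at most $C\ell^{-m-3}\omega_{m+2}$, because $Y$ contains an adjacent pair. The final term factorizes by Lemma 3, and is $O_\prec(\ell^{-m-2}\omega_1)$ by Lemma 2. Lemma 4 now gives, up to negligible terms,
$$\omega_m(t)\prec t^{-1/2}\sup_{[t/2,t]}(\omega_1+\omega_{m+2}).$$
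Lemma 2 gives $\omega_m\prec\ell$ for all $m$, so by iteration every $\omega_m$ is negligible.

By Lemma 3 it suffices to treat monomials of diameter at most $t$. Every monomial is a linear combination, with fixed coefficients, of the products
$$\sigma_{y_1}(\sigma_{y_2}-\sigma_{y_1})\cdots(\sigma_{y_j}-\sigma_{y_{j-1}})\tag{3.1}$$
over ordered subsets $y$ of its sites with the same parity as its degree. This follows by triangularity, since (3.1) has top term $\sigma_{y_1}\cdots\sigma_{y_j}$.

Write $\sigma_{y_1}=\sigma_{y_0}+(\sigma_{y_1}-\sigma_{y_0})$ with $y_0=y_1-\lceil t\rceil$. The first part factorizes, with a negligible factor $\langle\sigma_{y_0}\rangle^+$. The second is a sum of polynomially many values of $\psi_j$. ∎

From now on $\psi_m$ has even order $m$. Lemmas 3 and 5 give, for all $0<\rho_0\le1$:

**(M)** *A spin monomial has negligible mean if a gap of length $t^{1/2+\varepsilon}$ splits it into two parts of odd degree.*

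For ordered $x$ let $b(x)=\max_j(x_{2j}-x_{2j-1})$. Call a function *paired* if, for every $\varepsilon>0$, it is negligible where $b(x)\ge t^{1/2+\varepsilon}$. By (M), $\psi_m$ is paired.

A prime on a sum will restrict the summation variables to within $t^{3/4}$ of the fixed arguments. When such a sum is telescoped by (2.3), the extra boundary terms contain an isolated spin, so they are negligible by (M). In particular, up to a negligible term,
$$j_i=-2Q_i\psi_{m+2},\qquad Q_ig(x)={\sum_{z\le x_i}}'\,g(x_1,\dots,x_{i-1},z,x_i,x_i+1,x_{i+1},\dots,x_m).\tag{3.2}$$
If $g$ is paired, only $O_\prec(\ell)$ values of $z$ matter. The adjacent pair supplies a factor $\ell^{-1}$. So, again up to a negligible term,
$$Q_ig\prec\ell^{-m-2}V_t^{J-1}\|g\|_J .\tag{3.3}$$

Lemmas 2 and 4 now give $\|\psi_m(t)\|_J\prec1+t^{-1/2}\sup_{[t/2,t]}\|\psi_{m+2}\|_J$. Lemma 2 also gives $\|\psi_m\|_J\prec\ell^J$ for every $m$. After $J$ iterations,
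$$\|\psi_m\|_J\prec1\qquad\text{for all even }m\text{ and all }J.\tag{3.4}$$

### 3.2 An explicit approximate solution

For $t\ge1$ put $\bar\rho=(4\pi t)^{-1/2}$ and
$$E(r)=\tfrac12\bar\rho\,e^{-r^2/4t},\qquad K=-E',\qquad K_1=2a\bar\rho\,(K-2tK'').$$
Define an antisymmetric function of four variables by
$$W(x)=\int\frac{d^4k}{(2\pi)^3}\,\delta\Big(\sum_i k_i\Big)e^{ik\cdot x}\,\widehat W(k),$$
$$\widehat W=-\frac a4\sum_{i=1}^4(-1)^{i-1}k_i\,\Delta(k_{\hat\imath})\int_0^te^{-(t+s)|k|^2/2+sk_i^2}\,ds,\tag{3.5}$$
where $k_{\hat\imath}$ omits $k_i$. On the support of the delta function, $k_i^2\le\frac34|k|^2$. Hence $W$ is a Schwartz function of the coordinate differences.

Let $\phi_m=\phi^0_m+\phi^1_m$, where
$$\phi_m^0=\operatorname{Pf}[K(x_j-x_i)],\qquad \phi_m^1=\sum_{|I|=2}\epsilon_IK_1(x_I)\phi^0_{m-2}(x_{I^c})+\sum_{|I|=4}\epsilon_IW(x_I)\phi^0_{m-4}(x_{I^c}).$$
Here $\epsilon_I$ is the sign of the shuffle $(I,I^c)$, and $K_1(x_i,x_j)=K_1(x_j-x_i)$. The term $\phi^0$ is the free-fermion scaling solution (compare [5]).

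Each $\phi^j_m$ is $t^{-(m+j)/2}$ times a smooth, antisymmetric, translation-invariant function of $x/\sqrt t$. These functions and their derivatives decay rapidly in $b(x)/\sqrt t$. None of them depends on $\eta$ or $\rho_0$.

Define the continuum version of $Q_i$ by
$$\mathcal Q_i\phi(x)=\int_{-\infty}^{x_i}\partial_{x'}\phi(\dots,z,x_i,x',\dots)\big|_{x'=x_i}\,dz .$$
Then
$$\partial_t\phi_m^0=\tfrac12\sum_i\partial_i^2\phi_m^0,\qquad \partial_t\phi_m^1=\tfrac12\sum_i\partial_i^2\phi_m^1-2a\sum_i\partial_i\mathcal Q_i\phi^0_{m+2}.\tag{3.6}$$
To verify the second equation, expand the Pfaffian along $z,x_i,x'$. There are two kinds of terms.

- If two of these three points are matched together, the third is matched to some $x_j$. Such terms give $K'(0)E(r)-E(0)K'(r)$ with $r=x_j-x_i$. They produce the source $2a(\bar\rho'K-\bar\rho K'')$, which equals $\partial_tK_1-K_1''$. Here $\bar\rho'=d\bar\rho/dt$.
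- If all three are matched to other points, the terms give the $3\times3$ determinant with rows $E,E',E''$ evaluated at $x_j-x_i$. Its Fourier transform is $-\frac i8\Delta(k_{\hat\imath})e^{-t(|k|^2-k_i^2)}$. Duhamel's formula then gives (3.5).

We need two expansions of $U$. With $\beta_0=(\lambda-\eta)/2\lambda$,
$$B_{ij}=1+\tfrac a2(\partial_j-\partial_i)+\beta_0(\partial_i+\partial_j)+O(\partial^2).$$
By translation invariance the $\beta_0$ terms cancel in the product, so
$$U\phi=\phi+\frac a2\sum_{i<j}(\partial_j-\partial_i)\phi^0+O(\ell^{-m-2}).\tag{3.7}$$

Now suppose $x_{j+1}=x_j+1$. Let $\tilde\phi$ be $\phi$ acted on by all factors except $B_{j,j+1}$. It is antisymmetric in $x_j,x_{j+1}$, so $U\phi=\lambda^{-1}(p+qT_jT_{j+1})\tilde\phi$ at $x$. Taylor expansion, with $q-\beta_0=\eta a/2$, gives
$$U\phi(x)=\lambda^{-1}\partial_{j+1}\phi(\hat x)+O(\ell^{-m-3}),\tag{3.8}$$
where
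$$\hat x_j=\hat x_{j+1}=x_j+\tfrac12+\tfrac{\eta a}2,\qquad\hat x_i=x_i+a(i-j-\tfrac12)\quad(i\ne j,j+1).$$
The same holds for $\phi^0$ alone. In particular, $U\phi=\lambda^{-1}\phi+O(\ell^{-m-2})$ at every lattice point with an adjacent pair. Riemann summation gives
$$\gamma Q_iU\phi_{m+2}=a\mathcal Q_i\phi^0_{m+2}+O_\prec(\ell^{-m-3}).$$

Finally, $\sum\partial_i\phi=0$ and $\sum\partial_i^3\phi^0=0$, so $L_0\phi=\frac12\sum\partial_i^2\phi+O(\ell^{-m-4})$. Put $\delta_m=\psi_m-U\phi_m$, which is paired. Equations (2.2), (2.4), (3.2) and (3.6) give
$$\partial_t\delta_m=L\delta_m+\sum_i\nabla_i\big[-2\gamma Q_i\delta_{m+2}+O_\prec(\ell^{-m-3})\big]+O(\ell^{-m-4}).\tag{3.9}$$

### 3.3 The error

**Lemma 6.** *For every even $m$ and every $J$,*
$$\|\psi_m-U\phi_m\|_1\prec t^{-1},\qquad\|\psi_m-U\phi_m^0\|_J\prec t^{-1/2}.$$

*Proof.* We iterate over time scales, in the spirit of [15]. The identity $\sigma^2=1$ will remove the part of $\delta_m$ that would otherwise not decay.

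Let $m=2k$, $s=t^\theta$ with $0<\theta<1$, and $R=\lceil s^{1/2+\varepsilon}\rceil\le\ell_t$. For increasing $c\in\mathbb Z^k$, let $\mathcal Ng(c)$ be the sum of $g(y)$ over $y\in\Omega_m$ with $b(y)\le R$ and $y_{2j-1}\le c_j<y_{2j}$ for all $j$.

*Step 1: a sum rule.* Suppose all gaps of $c$ are at least $3R$. At time $s$, up to negligible terms,
$$\mathcal N\psi_m(c)=(-4)^{-k}\Big\langle\prod_j(\sigma_{c_j}-\sigma_{c_j-R})(\sigma_{c_j+R}-\sigma_{c_j})\Big\rangle=4^{-k},$$
because (M) removes every nonconstant monomial.

On the same region, (3.7) reads
$$U\phi_m=\prod_j(K+K_1+aK')(y_{2j}-y_{2j-1})+O(\ell_s^{-m-2}).$$
We have $\int_0^\infty rK\,dr=\frac14$ and $\int_0^\infty r(K_1+aK')\,dr=0$. The trapezoidal rule therefore gives $\mathcal NU\phi_m=4^{-k}+O_\prec(s^{-1})$. Hence $\mathcal N\delta_m(c)\prec s^{-1}$ for such $c$. For all other $c$ we use $\mathcal N\delta_m(c)\prec\|\delta_m(s)\|_0$.

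*Step 2: contraction.* In $P_{t-s}\delta_m(s)$ we may restrict to $b(y)\le R$. Replacing the kernel by the function $f$ of Lemma 1 costs $C(t/s)^{m/2}t^{-1/2}\|\delta_m(s)\|_0$ in the norm $\|\cdot\|_{1,t}$.

Use as coordinates the centres of the $k$ pairs and their differences $r_j=y_{2j}-y_{2j-1}$. Then $f$ is odd in each $r_j$. Let $g(c)$ be $\partial_{r_1}\cdots\partial_{r_k}f$ at $r=0$, with centres $c_j+\frac12$. Taylor expansion gives
$$f(y)=\sum_{c:\ y_{2j-1}\le c_j<y_{2j}}g(c)+O\big((R/\ell_t)^{k+2}H(y)\big).$$
The sum of $H$ over $b(y)\le R$ is $O(\ell_t^{-m}V_t(x)\,\ell_t^kR^k)$. So the remainder contributes $O_\prec(s/t)\|\delta_m(s)\|_0$ to the norm.

The main term is $\sum_cg(c)\mathcal N\delta_m(c)$, and $\sum_c|g(c)|\le C\ell_t^{-m}V_t(x)$. Well-separated $c$ contribute $O_\prec(s^{-1})$, by Step 1. The other $c$ occupy a fraction $O(R/\ell_t)$ of the weighted volume. There $g$ gains another factor $R/\ell_t$, since antisymmetry makes it vanish at $c_j=c_{j+1}$. These $c$ contribute $O_\prec(s/t)\|\delta_m(s)\|_0$.

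*Step 3: iteration.* Combine Step 2 with (3.3), (3.9) and Lemma 4. With $C$ independent of $\theta$,
$$\|\delta_m(t)\|_1\prec\frac st\|\delta_m(s)\|_1+\Big(\frac ts\Big)^{C}\Big[t^{-1}+t^{-1/2}\sup_{[s,t]}\big(\|\delta_m\|_1+\|\delta_{m+2}\|_1\big)\Big].$$
Let $\alpha_m$ be the supremum of those $\alpha\le1$ for which $\|\delta_m\|_1\prec t^{-\alpha}$. By (3.4) and (3.7), $\alpha_m\ge0$.

If $\alpha_m<\min(1,\alpha_{m+2}+\frac12)$, then for $\theta$ close to $1$ every term on the right decays with an exponent greater than $\alpha_m$. This is a contradiction. Hence $\alpha_m\ge\min(1,\alpha_{m+2}+\frac12)$ for all $m$, and applying this twice gives $\alpha_m=1$.

It follows that $\|\psi_m-U\phi^0_m\|_0\prec t^{-1/2}$. Apply Lemma 4 to this difference on $[t/2,t]$. The currents are bounded by (3.3) and (3.4). The other source is $-U(\partial_t-L_0)\phi^0$, which is $O(\ell^{-m-4}V_t)$ by antisymmetry. This gives the second bound. ∎

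## 4 Solution for the correlations and the density

### 4.1 Fluctuations and local correlations

To return to occupation numbers, take $Y=x$ in (2.3) and note that $\prod n_{x_i}=\pm e_Y\prod\tilde\sigma_{x_i}$. Expand the last product in the functions (3.1), with $\tilde\sigma$ in place of $\sigma$. For any $m$, up to negligible terms,
$$\langle n_{x_1}\cdots n_{x_m}\rangle=\sum_{\substack{y\subset x\\ j=|y|\equiv m\ (2)}}C_y\ {\sum_{z_1\le y_1<z_2\le\dots<z_j\le y_j}}'\ \psi_{j+m}(z,x).\tag{4.1}$$
The coefficients $C_y$ depend only on which indices are selected.

Any two of the $z_l$ are separated by a point of $x$. Since $\psi$ is paired, only terms with every $z_l$ within $t^{1/2+\varepsilon}$ of $x$ matter, and there are $O_\prec(\ell^j)$ of them. Thus (3.4) gives
$$\langle n_{x_1}\cdots n_{x_m}\rangle\prec\ell^{-m}V_t(x).\tag{4.2}$$

We can now state the results. They hold for all $\lambda>0$, $|\eta|\le1$ and $0<\rho_0\le1$, and for every $\varepsilon>0$.

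**1)** *Changing $\eta$ or $\rho_0$ changes $\langle n_{x_1}\cdots n_{x_m}\rangle_t$ by $O(t^{-m/2-1+\varepsilon})$, uniformly over distinct sites. Consequently, every moment of the number of particles in an interval of length $O(\sqrt t)$ changes by $O(t^{-1+\varepsilon})$.*

*Proof.* The explicit terms in (3.7) contain neither $\eta$ nor $\rho_0$. By Lemma 6, each $\psi_n$ therefore changes by $O_\prec(\ell^{-n-2})$. Insert this in (4.1). A moment is a fixed linear combination of sums of $j$-point correlations, each over $O(t^{j/2})$ tuples. ∎

**2)** *For fixed $x_1<\dots<x_m$,*
$$\langle n_{x_1}\cdots n_{x_m}\rangle_t=t^{-m(m+1)/4}\big[c_mh_m(x)+O(t^{-1/2+\varepsilon})\big],\tag{4.3}$$
*where*
$$h_m=\prod_{i<j}\frac{p+qT_iT_j-\gamma T_i}{\lambda}\,\Delta,\qquad c_m=(4\pi)^{-m/2}\prod_{j=1}^m\frac{\Gamma((j+1)/2)}{\Gamma(j)} .$$

*Proof.* Consider $\psi_m(x)$ if $m$ is even, and $2\sum'_{z>x_m}\psi_{m+1}(x,z)$ if $m$ is odd. Up to a negligible term, this is the mean of $\prod n_{x_i}$ times a sign. The sign is $+1$ unless another particle lies between $x_1$ and $x_m$. By (4.2), that event contributes $O_\prec(t^{-(m+1)(m+2)/4})$.

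The second bound of Lemma 6 allows us to replace $\psi$ by $U\phi^0$, within the error in (4.3). For even $m$, the Taylor expansion of the antisymmetric function $\phi^0_m$ begins with a multiple of $t^{-m(m+1)/4}\Delta(x)$.

For odd $m$, first apply $\prod_iB_{i,m+1}$. This preserves antisymmetry in $x$ and changes $\phi^0$ only by terms with an extra derivative. Then expand in $x$ and sum over $z$. In both cases we obtain (4.3), with a constant $c_m$ independent of all parameters.

To find the constant, take $\lambda=\eta=1$ and $\rho_0=\frac12$, where $h_m=\Delta$. The spins start independent, and each copies its left neighbour at rate $1$. Tracing them backwards shows that $\langle n_1\cdots n_m\rangle$ is $2^{-m}$ times the probability that $n=m+1$ Poisson walks from consecutive sites do not meet.

By the Karlin–McGregor determinant [14], this probability is $t^{-n(n-1)/2}\,\mathbb E|\Delta(Y)|/n!$, where the $Y_i$ are independent Poisson variables of mean $t$. For independent standard normal variables, Mehta's integral [16] states that
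$$\mathbb E|\Delta|=\prod_{j=1}^n\frac{\Gamma(1+j/2)}{\Gamma(3/2)}.$$
The central limit theorem with moments, and $\Delta(1,\dots,m)=\prod_{j\le m}\Gamma(j)$, give the stated $c_m$. ∎

For two points at distance $r$ we have $h_2=r+a$ and $c_2=1/(8\sqrt\pi)$. This is (1.1) with $c=\pi$, slightly below the estimate in [11].

For three points with gaps $v=x_2-x_1$ and $u=x_3-x_2$,
$$h_3=(v+a)(u+a)(u+v+2a)+\eta a(1+a)(v-u)-\tfrac12a(1+a)^2(1-\eta^2).$$
In particular,
$$\langle n_1n_2n_3\rangle_t\sim\frac{3+\lambda+(1-\lambda)\eta^2}{64\pi\lambda^3\,t^3}.\tag{4.4}$$

*The exponent in result 1 cannot be improved for $m=3$ when $\eta(1-\lambda)\ne0$.* To see this, take $u=\lfloor t^{1/2-\nu}\rfloor$ with $0<\nu<\frac12$. Up to a negligible term,
$$\langle n_0n_1n_{1+u}\rangle=2{\sum_{z>1+u}}'\psi_4(0,1,1+u,z).$$
By Lemma 6, replacing $\psi_4$ by $U\phi^0_4$ costs $O_\prec(u^2t^{-7/2})$. In (3.8), the drive only moves the position $c$ of the adjacent pair by $\eta a/2$. Direct integration gives
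$$2\int_y^\infty\partial_2\phi^0_4(c,c,y,z)\,dz=\frac{1-e^{-(y-c)^2/2t}}{16\pi t^2}.$$
Differentiating in $c$, and noting that the lattice errors are $O_\prec(t^{-3})$, we find that the driven and undriven correlations differ by
$$-\frac{\eta a\,u}{32\pi\lambda\,t^3}\,(1+o(1)).$$
This is of order $t^{-5/2-\nu}$, and $\nu$ is arbitrarily small.

### 4.2 The density

**3)** *The density $\rho(t)=\langle n_0\rangle_t$ satisfies*
$$\rho(t)=\frac1{\sqrt{4\pi t}}+\frac a{\pi t}+\frac{17\sqrt3-28}{16}\,\frac{a^2\ln t}{(\pi t)^{3/2}}+O(t^{-3/2}).\tag{4.5}$$

*Proof.* Let $G(r)=\langle\sigma_0\sigma_r\rangle$, so that $G(0)=1$ and $\rho=(1-G(1))/2$. Write $\nabla^2$ for the lattice second difference. By (2.1), for $r\ge1$,
$$\partial_tG=\nabla^2G+S,\qquad S(r)=2\gamma\langle w_0\sigma_r+\sigma_0w_r\rangle .$$

*The source.* We have $w_0=\sigma_{-1}e_0e_1=\sigma_1e_0e_1$. For $r\le t^{1/2+\varepsilon}$, telescoping gives, up to a negligible term,
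$$S(r)=-8\gamma{\sum_{u,v\in\{\frac32,\frac52,\dots\}}}'\,(1_{u>r}+1_{v>r})\,\psi_4(\tfrac12-v,0,1,\tfrac12+u).$$
Put $\Phi(v,u)=\partial_3\phi_4(-v,0,0,u)$. This function is symmetric and vanishes at $v=0$. By Lemma 6 and (3.8), the value of $\psi_4$ in the sum is
$$\lambda^{-1}\Phi\big(v+\tfrac{3+\eta}2a,\ u+\tfrac{3-\eta}2a\big)+O_\prec(\ell^{-7}).$$
The term linear in $\eta$ is antisymmetric in $u,v$ and cancels.

Let $\Psi(u)=\int_0^\infty\Phi(v,u)\,dv=\Psi^0+\Psi^1$, split according to $\phi^0$ and $\phi^1$. The midpoint rule gives $S=S_1+S_2+O_\prec(t^{-5/2})$, where
$$S_1=-16a\int_r^\infty\Psi^0,\qquad S_2=24a^2\Psi^0(r)-16a\int_r^\infty\Psi^1,\qquad\Psi^0=K'(0)E-E(0)K' .$$

For $r\ge\ell^{1+\varepsilon}$, Lemmas 3 and 5 show that $G$ and $S$ each equal $(-1)^r$ times a negligible function of $t$, plus $O(r^{-N})$. The alternating part is present only when $\rho_0=1$.

*The first two orders.* Put
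$$G_0=\operatorname{erfc}(r/2\sqrt t),\qquad G_1=2a\bar\rho\,(G_0-2tG_0'')+aG_0' .$$
Since $G_0''=4K$, we have $S_1=2a(\bar\rho'G_0-\bar\rho G_0'')$. It follows that $\partial_tG_1=G_1''+S_1$ and $G_1(0)=0$. Also,
$$\tfrac12\big[1-G_0(1)-G_1(1)\big]=\bar\rho+\frac a{\pi t}+O(t^{-3/2}).$$

The remainder $G_2=G-G_0-G_1$ vanishes at $r=0$. It solves the lattice heat equation with source $S_2+G_0''''/12$ plus an error. The main source has the form $t^{-2}F(r/\sqrt t)$, with $F$ smooth and rapidly decreasing. The error is $O_\prec(t^{-5/2})$, with tails as described above.

*The first moment of the source.* We have $\int_0^\infty rG_0''''\,dr=G_0''(0)=0$, and
$$\int_0^\infty rS_2\,dr=24a^2\int_0^\infty u\Psi^0\,du-8a\int_0^\infty u^2\Psi^1\,du .$$
Gaussian integration gives $\int u\Psi^0=1/(8\pi t)$ and $\int u^2\Psi^0=3/(16\sqrt{\pi t})$.

To first order, adding $K_1$ multiplies $K$ by $1+2a\bar\rho$ and replaces $t$ by $t(1-4a\bar\rho)$. Its contribution to $\int u^2\Psi^1$ is therefore $6a\bar\rho\int u^2\Psi^0=9a/(16\pi t)$. The appendix shows that $W$ contributes $-17(2-\sqrt3)a/(32\pi t)$. Thus
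$$\int_0^\infty rS_2\,dr=\frac{a^2}{\pi t}\Big[3-\frac92+\frac{17(2-\sqrt3)}4\Big]=\frac\mu t,\qquad\mu=\frac{(28-17\sqrt3)\,a^2}{4\pi}.$$

*The logarithm.* The Dirichlet kernel between $1$ and $r$ is
$$k_u(r)=\frac2\pi\int_0^\pi\sin k\,\sin rk\;e^{-2u(1-\cos k)}dk=\frac{r}{2\sqrt\pi\,u^{3/2}}+O(r^3u^{-5/2}).$$
It is positive, with $\sum_rk_u(r)=O(\ell_u^{-1})$ and $\sum_r(-1)^rk_u(r)=O(\ell_u^{-3})$.

Apply Duhamel's formula for $G_2(1,t)$ from time $1$. The initial term and the alternating parts contribute $O(t^{-3/2})$. Times $s\in[t/2,t]$ contribute $O(t^{-2}\sqrt t)$.

For $s\le t/2$, the first moment in $r$ of the remaining source is $\mu/s+O(s^{-3/2+\varepsilon})$. Its first and third absolute moments are $O(1/s)$ and $O(1)$. Hence
$$G_2(1,t)=\frac{\mu\ln t}{2\sqrt\pi\,t^{3/2}}+O(t^{-3/2}).$$
Multiplying by $-\frac12$ gives the third term of (4.5). ∎

## 5 Conclusions

For driven diffusion-annihilation on the line, started from an uncorrelated state or a full lattice, we have shown the following at every reaction rate.

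(1) Particle-number fluctuations on the diffusive scale are independent of the drive up to $O(t^{-1+\varepsilon})$. The exponent in the underlying bound on three-point correlations is optimal.

(2) Local correlations have the amplitudes (4.3). The one- and two-point amplitudes never depend on the drive. By (4.4), the three-point amplitude is independent of it only for $\lambda=1$. The exact independence of local correlations found in [1] therefore characterizes the free-fermion point.

(3) The density has the expansion (4.5), whose three terms depend on neither the drive nor the initial density. The next term cannot share this property, since already at $\lambda=1$ it depends on $\rho_0$.

Some questions remain open. We have not decided whether the coefficient of $t^{-3/2}$ depends on $\eta$ when $\lambda\ne1$. Our estimates are not uniform as $\lambda\to0$, so they do not describe the crossover from reaction-limited decay. We have also not treated the ring at times comparable to the square of its length, or general deterministic initial states.

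## Appendix: The contribution of $W$

By scaling we may take $t=1$. Put $\Theta(z,y)=\partial_3W(z,0,0,y)$. We need
$$I=\int_{z<0<y}y^2\,\Theta\,dz\,dy=\frac14\int_{\mathbb R^2}(\operatorname{sgn}y-\operatorname{sgn}z)\,y^2\,\Theta\,dz\,dy ,$$
where the second form uses $\Theta(-z,-y)=-\Theta(z,y)$.

In (3.5) put $k_1=k$, $k_4=l$ and $k_{2,3}=-\frac{k+l}2\mp\kappa$. The derivative $\partial_3$ may be replaced by the factor $i\kappa$. Integrating over $\kappa$ gives
$$\Theta=-\frac{ia}4\int_0^1ds\int\frac{dk\,dl}{(2\pi)^2}\,A(k,l)\,e^{ikz+ily},\qquad A=A_1(k,l)-A_1(l,k)+A_2(k,l).$$
The first two terms come from $i=1,4$, and the third from $i=2,3$. With $\alpha=1+s$ and $\beta=3-s$,
$$A_1=\frac{k\,[\alpha(k+3l)^2-6]}{8\sqrt\pi\,\alpha^{5/2}}\;e^{-\beta k^2/4-\alpha kl/2-3\alpha l^2/4},$$
$$A_2=\frac{k-l}{\sqrt\pi}\;\mathcal P\;e^{-\alpha\beta(k^2+l^2)/4-\alpha(1-s)kl/2},$$
$$\mathcal P=\frac34+\frac{kl}2+\frac{6s^2-9s-1}8(k+l)^2+\frac{s\alpha}4kl(k+l)^2+\frac{s(1-s)\alpha\beta}{16}(k+l)^4 .$$

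The Fourier transforms of $\operatorname{sgn}y$ and $y^2\operatorname{sgn}y$ are $2i/l$ and $-4i/l^3$, in the finite-part sense. Let $A^{(n)}(k)$ be the coefficient of $l^n$ in $A$. Since $A$ is antisymmetric,
$$I=\frac a4\int_0^1ds\;\mathrm{f.p.}\!\int\frac{dk}{2\pi}\Big[\frac{A^{(0)}}{k^3}+\frac{A^{(2)}}k\Big].$$
Only Gaussian moments are needed, together with $\mathrm{f.p.}\int k^{-2}e^{-ck^2}dk=-2\sqrt{\pi c}$.

Put $\vartheta=\sqrt{\beta/\alpha}$, which ranges over $[1,\sqrt3]$, with $|ds|=\frac12\alpha^2\vartheta\,d\vartheta$. The three terms give:

| Term | Integral over $k$ | Then over $s$ |
|---|---|---|
| $A_1(k,l)$ | $\dfrac{\frac{29}2+3\vartheta^2-9\vartheta^{-2}+\frac32\vartheta^{-4}}{8\pi\alpha^2\vartheta}$ | $\dfrac1\pi\Big(\dfrac{23\sqrt3}{18}-\dfrac32\Big)$ |
| $-A_1(l,k)$ | $-\dfrac{\sqrt3}{4\pi\alpha^2}$ | $-\dfrac{\sqrt3}{8\pi}$ |
| $A_2$ | $\dfrac{6\beta^{-2}-\frac{15}2\beta^{-1}}{\pi\sqrt{\alpha\beta}}=\dfrac{\frac32\vartheta^{-4}-6\vartheta^{-2}}{\pi\alpha^2\vartheta}$ | $\dfrac1\pi\Big(\dfrac{35\sqrt3}{36}-\dfrac{11}4\Big)$ |

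The last column sums to $-17(2-\sqrt3)/(8\pi)$. Hence
$$I=-\frac{17(2-\sqrt3)\,a}{32\pi}.$$
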